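\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theor]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title{Statistical inference on global attractors in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
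We study the recovery of an initial condition in the global attractor of a parabolic equation from $N$ noisy point values of the solution at one positive time. Konen and Nickl obtained the rate $1/\sqrt N$ for reaction-diffusion equations on the two-dimensional torus, and conjectured similar results in other dimensions and for the Navier-Stokes equations. We prove this rate in every dimension for analytic reaction terms, on tori and on smooth bounded domains, with data from an arbitrary open subset. On tori we also prove it for all $C^2$ reaction terms, except possibly when the linearised spectrum varies along a continuum of steady states. For arbitrary $C^2$ reaction terms, and for the periodic two-dimensional Navier-Stokes equations, we obtain the rate $N^{-1/2+o(1)}$.
\end{abstract}

\section{Introduction}

Let $d\ge1$, and let $\Omega$ be either the torus $\T^d=\R^d/\Z^d$ or a smooth bounded connected domain in $\R^d$ with homogeneous Dirichlet or Neumann boundary conditions. We write $u_\theta(t)=S_t\theta$ for the solution of
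\begin{equation}\label{rd}
\partial_tu-\Delta u=f(u),\qquad u(0)=\theta\in L^2(\Omega).
\end{equation}
We always assume that $f\in C^2(\R)$ and that, for some $p>2$ and $k,\alpha_1,\alpha_2,L>0$,
\begin{equation}\label{condf}
-k-\alpha_1|s|^p\le sf(s)\le k-\alpha_2|s|^p,\qquad f'(s)\le L,\qquad s\in\R .
\end{equation}
The semigroup then has a global attractor $\cA$: a compact subset of $L^2(\Omega)$ which satisfies $S_t\cA=\cA$ and attracts all bounded sets. It contains the set $\cE$ of steady states. The norm of $L^2(\Omega)$ is denoted by $\|\cdot\|$.

Fix $t>0$ and a nonempty open set $\omega\subset\Omega$. We want to recover an unknown $\theta_0\in\cA$ from the data
\begin{equation}\label{model}
Y_i=u_{\theta_0}(t,X_i)+\ve_i,\qquad i=1,\dots,N,
\end{equation}
where the $X_i$ are uniform on $\omega$, the $\ve_i$ are standard normal, and all these variables are independent. Over Sobolev balls such backward problems can have logarithmic minimax rates \cite{NT}. Konen and Nickl \cite{KN} showed that over $\cA$ the rate is $1/\sqrt N$ when $\omega=\Omega=\T^2$ and $f\in C^3$. Their proof uses an inertial manifold, which exists because the Laplacian on $\T^2$ has arbitrarily long spectral gaps. They conjectured similar theorems in other dimensions and for the Navier-Stokes equations. Our main statistical result is the following.

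\begin{Theor}\label{main}
Assume one of the following.
\begin{enumerate}
\item[(a)] $f$ is real-analytic; $d$ and $\Omega$ are arbitrary.
\item[(b)] $\Omega=\T^d$ with $d$ arbitrary, and the spectrum of $-\Delta-f'(\psi)$ is constant as $\psi$ ranges over each connected component of $\cE$.
\item[(c)] $\Omega=\T^d$ with $d\le3$.
\end{enumerate}
Then there are $\cA$-valued estimators $\hat\theta_N$ and constants $c=c(f,\Omega)$, $C=C(f,\Omega,\omega)$ such that
\[
\sup_{\theta_0\in\cA}\E_{\theta_0}\|u_{\hat\theta_N}(\tau)-u_{\theta_0}(\tau)\|^2\le\frac{Ce^{c|\tau-t|}}{N},\qquad \tau\ge0,\ N\ge1 .
\]
In particular $\E_{\theta_0}\|\hat\theta_N-\theta_0\|^2\le Ce^{ct}/N$. Unless $\cA$ is a single point, this rate is optimal:
\[
\liminf_{N\to\infty}\ N\,\inf_{\tilde\theta_N}\sup_{\theta_0\in\cA}\E_{\theta_0}\|\tilde\theta_N-\theta_0\|^2>0 .
\]
\end{Theor}

Case (a) covers the Allen-Cahn equation and every polynomial satisfying \eqref{condf}. Case (b) covers every $f$ with countably many steady states up to translation, however degenerate they are. The theorem rests on a reverse Poincar\'e inequality and the stability estimates that follow from it.

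\begin{Theor}\label{stab}
Under (a), (b) or (c), there are $c=c(f,\Omega)$ and $C=C(f,\Omega,\omega)$ such that for all $\theta,\vartheta\in\cA$ and $t\ge0$,
\[
\|\nabla(\theta-\vartheta)\|\le c\|\theta-\vartheta\|,\qquad
\|\theta-\vartheta\|\le e^{ct}\|S_t\theta-S_t\vartheta\|\le Ce^{ct}\|S_t\theta-S_t\vartheta\|_{L^2(\omega)} .
\]
\end{Theor}

Romanov \cite{Rom} showed that estimates of this kind characterise attractors with finite-dimensional Lipschitz dynamics. They can fail for abstract semilinear parabolic equations \cite{EKZ}; see \cite{Z} for a survey. In case (c) the first two inequalities are essentially known from the spatial averaging method of Mallet-Paret and Sell \cite{MS}. We include that case so that Theorem~\ref{main} contains the result of \cite{KN}. Spatial averaging stops at $d=3$, and normally hyperbolic inertial manifolds need not exist in dimension four \cite{MSS}.

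We construct no manifold. Instead we use that \eqref{rd} is a gradient flow. A suitable Dirichlet ratio of the difference of two solutions can grow only while the solutions move, and moving costs energy. In case (a), the \L ojasiewicz-Simon inequality bounds the total motion. In case (b) no such bound is available. There we show that every Schr\"odinger operator with continuous potential on $\T^d$ has a periodic sequence of spectral gaps of a fixed length (Proposition~\ref{gaps}), and that the ratio cannot pass these gaps without a definite loss of energy.

Our last theorem needs none of (a)--(c), and loses only a factor $N^{o(1)}$. It also applies to the Navier-Stokes equations
\begin{equation}\label{ns}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=g,\qquad\nabla\cdot u=0\qquad\text{on }\Omega=\T^2 .
\end{equation}
These are posed in the space of mean-zero divergence-free $L^2$ vector fields, with any $\nu>0$ and any time-independent $g$ in that space. In this case $S_t$ and $\cA$ refer to \eqref{ns}, and $Y_i,\ve_i$ take values in $\R^2$. Put $\ell(r)=3+\log^+(1/r)$ and, for $x\ge3$,
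\[
h(x)=\begin{cases}
x^{1/3}&\text{for \eqref{rd}, with any $d$ and $\Omega$},\\
x^{\beta}&\text{for \eqref{rd} with $f\in C^\infty$, where $\beta\in(0,1/3]$ is arbitrary},\\
x/\log x&\text{for \eqref{ns}}.
\end{cases}
\]

\begin{Theor}\label{near}
In each of these three settings, and for every $t>0$, there is $C$ such that for all $\theta,\vartheta\in\cA$ and $r>0$,
\begin{equation}\label{nearstab}
\|S_t\theta-S_t\vartheta\|\le r\quad\Longrightarrow\quad\|\theta-\vartheta\|\le r\,e^{Ch(\ell(r))}.
\end{equation}
If $\omega=\Omega$, there are $\cA$-valued estimators $\hat\theta_N$ such that for every $\tau\ge0$, with $C'$ independent of $N$,
\[
\sup_{\theta_0\in\cA}\E_{\theta_0}\|u_{\hat\theta_N}(\tau)-u_{\theta_0}(\tau)\|^2\le \frac{e^{C'h(3+\log N)}}{N}=N^{-1+o(1)} .
\]
\end{Theor}

For \eqref{rd}, the classical log-convexity argument gives \eqref{nearstab} with $h(x)=x^{1/2}$; compare \cite[Section~3.4]{Z}. For \eqref{ns}, Kukavica's logarithmic bound on the Dirichlet ratio \cite{Kuk} gives H\"older stability with an exponent $e^{-ct}$. Theorem~\ref{near} gives every H\"older exponent below one, at every time $t$. On the sphere, where the spectral gaps are much longer, an inertial manifold for the Navier-Stokes equations was recently constructed in \cite{IKX}.

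\begin{Remark}[What remains of the conjecture]
We do not prove the exact rate $1/\sqrt N$ for \eqref{ns}, or for general non-analytic $f$ on bounded domains. For the periodic reaction-diffusion equation of \cite{KN}, the exact rate is left open only when three things happen together: $d\ge4$, $f$ is not analytic, and the linearised spectrum varies along a continuum of steady states. We do not know whether the loss in Theorem~\ref{near} is necessary in these cases. For smooth reaction terms $f(x,u)$, bounded orbits can have infinite length \cite{PS}, so the argument for (a) cannot be extended using the gradient structure alone.
\end{Remark}

\section{Proofs of main results}

The stability estimates are proved in Sections~\ref{sec:rd}--\ref{sec:ns}, and the statistical statements are deduced in Section~\ref{sec:stat}. Auxiliary facts are collected in Section~\ref{sec:back}.

A \emph{trajectory} is a solution $u:\R\to\cA$, and a dot denotes the time derivative. Constants never depend on the choice of trajectories. For \eqref{rd}, we write $A=-\Delta$ with the given boundary conditions, $U=\sup_{\theta\in\cA}\|\theta\|_\infty$, and $K=\max_{[-U,U]}(|f'|+|f''|)$. The spectrum of an operator $H$ is $\sigma(H)$.

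\subsection{The Dirichlet ratio and spectral gaps}\label{sec:rd}

Let $u,v$ be trajectories of \eqref{rd}. Their difference $w=u-v$ solves
\begin{equation}\label{diff}
\dot w+Hw=0,\qquad H=A-a,\qquad a=\int_0^1f'(v+rw)\,dr,
\end{equation}
and we have
\begin{equation}\label{abound}
\|a\|_\infty\le K,\qquad \|a-f'(u)\|_\infty\le K\|w\|_\infty,\qquad\|\dot a\|_\infty\le K(\|\dot u\|_\infty+\|\dot v\|_\infty).
\end{equation}
Suppose $w(0)\ne0$. By forward uniqueness, $w(s)\ne0$ for $s\le0$. As in the log-convexity method of Agmon and Nirenberg \cite{AN}, we keep the potential inside the Dirichlet ratio and set
\[
q=\frac{\ps{Hw}{w}}{\|w\|^2}.
\]

\begin{Lem}\label{ratio}
On $(-\infty,0]$ the function $q$ is $C^1$, and
\[
\frac{d}{ds}\log\|w\|=-q,\qquad \dot q\le\|\dot a\|_\infty-2\dist(q,\sigma(H))^2,\qquad\liminf_{s\to-\infty}q(s)\le0 .
\]
\end{Lem}

\begin{proof}
The required regularity is in Proposition~\ref{basic}(ii), and the first identity follows from \eqref{diff}. Since $\frac d{ds}\ps{Hw}w=-2\|Hw\|^2-\ps{\dot aw}w$, we have
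\[
\dot q\,\|w\|^2=-2\|Hw\|^2+2q^2\|w\|^2-\ps{\dot aw}w=-2\|(H-q)w\|^2-\ps{\dot aw}w .
\]
The second claim follows because $H$ is self-adjoint. If the third failed, $\|w(s)\|$ would grow exponentially as $s\to-\infty$, whereas $\cA$ is bounded.
\end{proof}

To use the negative term in Lemma~\ref{ratio} we need gaps in $\sigma(H)$. On $\T^d$ with $d\ge4$, the distinct eigenvalues of $A$ are only $4\pi^2$ apart, and the potential may be much larger than this. Nevertheless, gaps of a fixed length always remain.

\begin{Prop}\label{gaps}
For every $d\ge1$ and every real $V\in C(\T^d)$ there is $\mu\in\R$ such that
\[
\dist\big(4\pi^2(\mu+\Z),\,\sigma(-\Delta+V)\big)>0 .
\]
\end{Prop}

The reduction to sublattices used below is familiar from spectral asymptotics on tori, see \cite{BLM}. The localisation step is modelled on the theory of limit operators \cite{LS}.

\begin{proof}
Let $W=V/4\pi^2$ act on $\ell^2(\Z^d)$ by convolution with its Fourier coefficients. A \emph{model} is a pair $\fm=(\Gamma,Q)$, where $\Gamma$ is the intersection of $\Z^d$ with a linear subspace of $\R^d$, and
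\[
Q(m)=|m|^2+\gamma(m)+c\quad(m\in\Gamma),\qquad\gamma\in\operatorname{Hom}(\Gamma,\Z),\quad c\in\Z .
\]
Let $T_\fm$ be multiplication by $Q$ on $\ell^2(\Gamma)$, plus the compression of $W$ to $\ell^2(\Gamma)$. This operator is self-adjoint with compact resolvent. There are countably many models, so we can choose $\mu$ such that
\[
\delta(\fm):=\dist(\mu,\sigma(T_\fm))>0\qquad\text{for every }\fm .
\]
Let $\delta_r$ be the infimum of $\delta(\fm)$ over the models with $\Gamma$ of rank at most $r$. Considering the models $(\Z^d,|m|^2-n)$, $n\in\Z$, we see that it suffices to prove $\delta_d>0$.

\emph{Step 1: localisation.} For every $\ve>0$ there is $R$ such that each model admits a unit vector $x$, supported in a translate of $\{1,\dots,R\}^d$, with
\begin{equation}\label{loc}
\|(T_\fm-\mu)x\|\le\delta(\fm)+\ve .
\end{equation}
Indeed, take a trigonometric polynomial $W'$ with $\|W-W'\|_\infty\le\ve/3$, and define $T'$ as $T_\fm$ with $W'$ in place of $W$. Let $y$ be a unit eigenvector of $T_\fm$ whose eigenvalue is closest to $\mu$. For $n\in\Z^d$, let $\chi_n$ be $R^{-d/2}$ times the indicator of $n+\{1,\dots,R\}^d$. Then $\sum_n\chi_n^2=1$ and $\sum_n|\chi_n(m+k)-\chi_n(m)|^2\le2|k|_1/R$. Hence
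\[
\Big(\sum_n\|[T',\chi_n]y\|^2\Big)^{1/2}\le\sum_k|\widehat{W'}(k)|\,(2|k|_1/R)^{1/2}\le\ve/3
\]
for some $R$ independent of $\fm$. It follows that $\sum_n\|(T'-\mu)\chi_ny\|^2\le(\delta(\fm)+2\ve/3)^2$. Since $\sum_n\|\chi_ny\|^2=1$, one of the vectors $\chi_ny$ satisfies \eqref{loc} after normalisation.

\emph{Step 2: induction on the rank.} We have $\delta_0=\dist(\mu,\widehat W(0)+\Z)>0$. Suppose that $\delta_{r-1}>0$ but $\delta(\fm_j)\to0$ for models $\fm_j=(\Gamma_j,Q_j)$ of rank $r$. Take $x_j$ from Step 1 with $\ve=\delta_{r-1}/2$.

Translating $Q_j$ by an element of $\Gamma_j$ gives a unitarily equivalent model. We may therefore assume that $|x_j|$ is maximal at $0$. Then $x_j$ is supported in $[-R,R]^d$ and $|x_j(0)|\ge R^{-d/2}$. By \eqref{loc}, $\|Q_jx_j\|$ is bounded, and hence so is $c_j=Q_j(0)$.

Put $\gamma_j=\infty$ outside $\Gamma_j$. Along a diagonal subsequence, $c_j=c$ is constant, $x_j$ converges to a unit vector $x$, and for each $m\in\Z^d$ either $\gamma_j(m)$ is eventually equal to an integer $\gamma(m)$, or $|\gamma_j(m)|\to\infty$. The points of the first kind form a subgroup $\Gamma$ on which $\gamma$ is additive. If $\Gamma$ contains a nonzero multiple of $m$, then it contains $m$. So $\Gamma,\gamma,c$ define a model $\fm=(\Gamma,Q)$.

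The bound on $\|Q_jx_j\|$ shows that $x$ vanishes outside $\Gamma$. Also $(T_{\fm_j}-\mu)x_j\to(T_\fm-\mu)x$ at each point of $\Gamma$. Fatou's lemma gives $\delta(\fm)\le\ve<\delta_{r-1}$, so $\Gamma$ has rank at least $r$. As $\Gamma$ is finitely generated, for large $j$ we have $\Gamma\subset\Gamma_j$ and $Q_j=Q$ on $\Gamma$. The two lattices then span the same subspace, and so they coincide. Thus $\fm_j=\fm$ for large $j$, which contradicts $\delta(\fm_j)\to0$.
\end{proof}

\subsection{Stability for reaction-diffusion equations}

\begin{Prop}\label{qbound}
Under (a), (b) or (c), there is $q_*>0$ such that $q(0)\le q_*$ for all trajectories $u,v$ with $u(0)\ne v(0)$.
\end{Prop}

\begin{proof}
In case (a), Proposition~\ref{length} and \eqref{abound} give $\int_\R\|\dot a\|_\infty\,ds\le q_*$ for some $q_*$. By Lemma~\ref{ratio}, $q(0)\le q(s)+q_*$ for all $s\le0$, and we take the lower limit as $s\to-\infty$.

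Now let $\Omega=\T^d$. Put $\kappa=0$ in case (b) and $\kappa=1$ in case (c). For real $a\in C(\T^d)$ let
\[
\Sigma(a)=\sigma(A-a)+\kappa\int_{\T^d}a .
\]
The Hausdorff distance between $\Sigma(a)$ and $\Sigma(a')$ is at most $2\|a-a'\|_\infty$.

\emph{Step 1: gaps near the steady states.} There are $\delta>0$, disjoint relatively open sets $O_1,\dots,O_J\subset\cA$ covering $\cE$, and sets $G_1,\dots,G_J\subset\R$, each unbounded above, such that
\begin{equation}\label{G}
\dist\big(G_i,\Sigma(f'(\theta))\big)\ge2\delta,\qquad\theta\in O_i .
\end{equation}
In case (c), take $J=1$ and $O_1=\cA$, and apply Lemma~\ref{avg} to the potentials $\int f'(\theta)-f'(\theta)$.

In case (b), Proposition~\ref{gaps} shows that each component of $\cE$ has a neighbourhood in $\cA$ on which \eqref{G} holds with its own $G$ and $\delta$. Since $\cE$ is compact, this neighbourhood contains an open and closed subset of $\cE$ that contains the component. Finitely many such subsets cover $\cE$. Taking differences makes them disjoint and keeps them compact. We let the $O_i$ be small disjoint neighbourhoods of the resulting sets.

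\emph{Step 2: barriers.} Put $\tilde q=q+\kappa\int a$. By Lemma~\ref{ratio},
\begin{equation}\label{qtilde}
\dot{\tilde q}\le2\|\dot a\|_\infty-2\dist(\tilde q,\Sigma(a))^2 .
\end{equation}
In particular $\dot{\tilde q}\le C_1$ for some $C_1>0$, by Proposition~\ref{basic}(iv). As $\cA$ is bounded in $H^1$, a large value of $\tilde q$ forces $\|w\|$ to be small. Then $\|w\|_\infty$ is also small, because $\cA$ is compact in $C(\T^d)$. So we can fix $\lambda_0>K$ such that $\tilde q\ge\lambda_0$ implies $\|a-f'(u)\|_\infty\le\delta/2$.

Call a time $s$ \emph{slow} if $\|\dot u(s)\|_\infty+\|\dot v(s)\|_\infty<\eta$. By Proposition~\ref{basic}(v) and \eqref{abound}, we can fix $\eta>0$ so that $u(s)\in\bigcup_iO_i$ and $\|\dot a(s)\|_\infty<\delta^2$ at slow times. Then \eqref{G} and \eqref{qtilde} give
\begin{equation}\label{barrier}
s\text{ slow},\quad u(s)\in O_i,\quad\tilde q(s)\in G_i\cap[\lambda_0,\infty)\qquad\Longrightarrow\qquad\dot{\tilde q}(s)<0 .
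\end{equation}
This is an analogue, valid at slow times, of the spectral barriers of \cite{CFNT}.

\emph{Step 3: counting crossings.} Choose $\lambda_0<\lambda_1<\cdots$ such that each interval $(\lambda_{j-1},\lambda_j)$ has length at least $C_1$ and meets every $G_i$. Suppose $\tilde q(0)>\lambda_n$. Since $\liminf_{s\to-\infty}\tilde q\le K$, for each $j\le n$ there is a last time $s_j<0$ at which $\tilde q=\lambda_j$. Moreover $s_j-s_{j-1}\ge1$.

Each interval $[s_{j-1},s_j]$ contains a time $t_j$ that is not slow. Otherwise $u$ would stay in a single $O_i$ throughout the interval. For $\lambda\in G_i\cap(\lambda_{j-1},\lambda_j)$, the last time at which $\tilde q=\lambda$ lies in this interval, and there $\dot{\tilde q}\ge0$. This contradicts \eqref{barrier}.

By Proposition~\ref{basic}(iii),
\[
\int_{t_j-2}^{t_j-1}\big(\|\dot u\|^2+\|\dot v\|^2\big)\,ds\ge c\eta^2 .
\]
The intervals of integration with $j$ even do not overlap, since $t_{j+2}-t_j\ge s_{j+1}-s_j\ge1$. Proposition~\ref{basic}(iv) therefore bounds $n$ independently of $u$ and $v$. This bounds $\tilde q(0)$, and hence $q(0)$.
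\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
By translation in time, $q\le q_*$ whenever $w\ne0$. So at all times
\[
\|\nabla w\|^2\le(q_*+K)\|w\|^2,\qquad\frac d{ds}\|w\|^2\ge-2q_*\|w\|^2 ,
\]
which gives the first two inequalities.

For the third we prove slightly more. Let $(\varphi_j)$ be an orthonormal basis of $L^2(\omega)$, and put $\Pi_nw=(\ps w{\varphi_j}_{L^2(\omega)})_{j\le n}\in\R^n$. We claim that for some $n$ and $C$,
\begin{equation}\label{obs}
\|\theta-\vartheta\|\le C|\Pi_n(\theta-\vartheta)|,\qquad\theta,\vartheta\in\cA .
\end{equation}
If not, there are multiples $w_n$ of differences of trajectories with $\|w_n(0)\|=1$ and $|\Pi_nw_n(0)|\to0$. They solve \eqref{diff} with potentials $|a_n|\le K$. By the backward estimate just proved and Proposition~\ref{basic}(i),(iii), they are bounded in $H^1\cap L^\infty$ uniformly on $[-1,1]$.

By the equation and the Aubin-Lions lemma, a subsequence converges in $C([-1,1];L^2(\Omega))$ to some $w$. We may also assume that $a_n\to a$ weak-$*$ in $L^\infty$. Then $w$ is a bounded solution of $\partial_sw=\Delta w+aw$, with $\|w(0)\|=1$ and $w(0)=0$ on $\omega$. This contradicts space-like unique continuation \cite{AV}: if a solution of such an equation, with bounded $a$, on a connected spatial domain vanishes at one time on a nonempty open set, then it vanishes on the whole domain at that time. (On $\T^d$, apply this to the periodic lift.) Applying \eqref{obs} to $S_t\theta$ and $S_t\vartheta$ finishes the proof.
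\end{proof}

\begin{proof}[Proof of \eqref{nearstab} for equation \eqref{rd}]
We have $\int_\R\|\dot a\|_\infty^\varrho\,ds\le C$ for $\varrho=2$ by Proposition~\ref{basic}(iv). If $f\in C^\infty$, Proposition~\ref{length} gives the same for every $\varrho\in(1,2]$. Lemma~\ref{ratio} and H\"older's inequality yield $q(-s)\ge q(0)-Cs^{1-1/\varrho}$ for $s\ge0$.

If $q(0)>0$, then $q\ge q(0)/2$ on $[-T,0]$, where $T=(q(0)/2C)^{\varrho/(\varrho-1)}$. Therefore
\[
\operatorname{diam}\cA\ge\|w(-T)\|\ge e^{Tq(0)/2}\|w(0)\| .
\]
It follows that $q\le C\ell(\|w\|)^\beta$ whenever $w\ne0$, with $\beta=(\varrho-1)/(2\varrho-1)$. This exponent equals $1/3$ at $\varrho=2$ and tends to $0$ as $\varrho\to1$.

Now suppose $\|w(t)\|\le r<\|w(0)\|$. Until $\|w\|$ first reaches $r$, the function $\log\|w\|$ decreases at a rate of at most $C\ell(r)^\beta$. Hence $\|w(0)\|\le r\exp(Ct\,\ell(r)^\beta)$.
\end{proof}

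\subsection{Stability for the Navier-Stokes equations}\label{sec:ns}

Here the transport term lets the Dirichlet ratio grow exponentially. We make the growth rate arbitrarily small by a change of variables which removes the non-resonant part of the transport. The device is in the spirit of Sj\"ostrand's averaging for damped waves \cite{Sj}.

\begin{proof}[Proof of \eqref{nearstab} for equation \eqref{ns}]
In this proof $A=-\nu\Delta$ acts on complex mean-zero functions. The operator $D=A^{1/2}$ has eigenvalues $d_k=2\pi\sqrt\nu|k|$, $k\in\Z^2\setminus\{0\}$. We use the facts recalled at the end of Section~\ref{sec:attr}. Since $\cA$ is bounded in $H^2$,
\[
W:=1+\nu^{-1/2}\sup_{\theta\in\cA}\sum_m|\hat\theta(m)|<\infty .
\]
Let $w=u-v$ be a difference of trajectories with $w(0)\neq0$, and let $\zeta=\curl w$. Let $b$ be the Fourier truncation of $u$ to $|m|\le M$, and put $B=b\cdot\nabla$. The vorticity equation gives
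\[
\dot\zeta+A\zeta+B\zeta=R,\qquad R=-(u-b)\cdot\nabla\zeta-w\cdot\nabla\curl v .
\]
By Cauchy-Schwarz, $\|u-b\|_\infty\le C/M$ and $\|w\|_\infty\le CM^{-1}\|D\zeta\|+CM\|\zeta\|$. Hence, with $C_0\geq1$ independent of $M\geq1$,
\begin{equation}\label{R}
\|R\|\le C_0M^{-1}\|D\zeta\|+C_0M\|\zeta\| .
\end{equation}
Linear parabolic regularity gives $\zeta\in L^2_{\rm loc}(\R;H^2)\cap H^1_{\rm loc}(\R;L^2)$, which justifies the differentiations below for almost every time.

Fix $\ve\in(0,1]$ and set
\[
\delta=\frac{\ve}{2W},\qquad M=\big\lceil C_0\sqrt{2/\ve}\;e^{W/\delta}\big\rceil .
\]
We write $C_\ve$ for any positive constant bounded by $e^{C/\ve}$ with $C$ independent of $\ve$. This includes fixed powers of $M$, $1/\delta$ and $e^{W/\delta}$.

\emph{Step 1: splitting the transport.} In the Fourier basis, $B_{kl}=2\pi i\,\hat b(k-l)\cdot l$. Since $\hat b(m)\cdot m=0$, this matrix is skew-Hermitian and
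$|B_{kl}|\le\nu^{-1/2}|\hat b(k-l)|\min(d_k,d_l)$.
With $r_{kl}=d_k-d_l$, define
\[
B^0_{kl}=\frac{\delta^2}{\delta^2+r_{kl}^2}B_{kl},\qquad
\Psi_{kl}=\frac{r_{kl}}{\delta^2+r_{kl}^2}\,\frac{B_{kl}}{d_k+d_l}.
\]
Then $B^0$ is skew-Hermitian and $[A,\Psi]=B-B^0$. From $|r|/(\delta^2+r^2)\le1/(2\delta)$ we get
\[
|\Psi_{kl}|\le\frac{|\hat b(k-l)|}{2\delta\sqrt\nu},\qquad
|[A,B^0]_{kl}|\le\frac{\delta}{\sqrt\nu}|\hat b(k-l)|\,d_kd_l .
\]
Young's convolution inequality now gives
\begin{equation}\label{schur}
\|\Psi\|\le\frac W{2\delta},\qquad
|2\operatorname{Re}\ps{B^0z}{Az}|=|\ps{[A,B^0]z}z|\le\frac\ve2\|Dz\|^2 .
\end{equation}
Neither bound depends on $M$, which is what permits our choice of $M$. Similarly $\|\dot\Psi\|\le C_\ve$, because $\dot u$ is bounded in $L^2$.

\emph{Step 2: commutators.} For a matrix $F$ write $F_m(l)=F_{l+m,l}$, with value zero if $l=0$ or $l+m=0$. Say that $F$ has order $j$ if $F_m=0$ for $|m|>M$ and
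\[
|F_m(l)|\le C_\ve(1+|l|)^j,\qquad|F_m(l')-F_m(l)|\le C_\ve(1+|l|)^{j-1}\quad\text{for }|l'-l|\le M .
\]
Then $D,B,B^0$ have order $1$, and $\Psi$ has order $0$. Indeed, for $|l|\le4M$ the second bound follows from the first. For $|l|>4M$ it follows from the mean value theorem: the gradients in $l$ of $d_{l+m}-d_l$ and of $l/(d_{l+m}+d_l)$ are $O(M/|l|)$, and the two rational functions of $r_{kl}$ above have Lipschitz constant at most $\delta^{-2}$.

If $F$ has order $1$, then
\[
[\Psi,F]_n(l)=\sum_{m+m'=n}\Big\{\big(\Psi_{m'}(l+m)-\Psi_{m'}(l)\big)F_m(l)-\big(F_m(l+m')-F_m(l)\big)\Psi_{m'}(l)\Big\}.
\]
These entries are bounded by $C_\ve$ and vanish for $|n|>2M$. So $\|[\Psi,F]\|\le C_\ve$.

The band matrix $\Psi$ is bounded on every Sobolev space, and $\frac d{dr}e^{r\Psi}Fe^{-r\Psi}=e^{r\Psi}[\Psi,F]e^{-r\Psi}$. Apply Taylor's formula on $0\le r\le1$, to first order for $D$ and $B$, and to second order for $A$. Since $[\Psi,A]=B^0-B$ has order $1$, we obtain
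\begin{equation}\label{conj}
\|e^\Psi De^{-\Psi}-D\|+\|e^\Psi(A+B)e^{-\Psi}-(A+B^0)\|\le C_\ve .
\end{equation}
Put $z=e^\Psi\zeta$. By \eqref{schur} and \eqref{conj}, $\|D\zeta\|\le e^{W/2\delta}\|Dz\|+C_\ve\|z\|$. Together with \eqref{R}, the bound on $\dot\Psi$ and the choice of $M$, this gives
\[
\dot z+Az+B^0z=\rho,\qquad\|\rho\|\le\sqrt{\ve/2}\,\|Dz\|+C_\ve\|z\| .
\]

\emph{Step 3: the Dirichlet ratio of $z$.} Let $\phi=\|Dz\|^2/\|z\|^2$. Then
\begin{align*}
\dot\phi\,\|z\|^2&=-2\|(A-\phi)z\|^2-2\operatorname{Re}\ps{B^0z}{Az}+2\operatorname{Re}\ps\rho{(A-\phi)z}\\
&\le\tfrac\ve2\|Dz\|^2+\tfrac12\|\rho\|^2 .
\end{align*}
Choose a uniform upper bound $Z\in[1,C_\ve]$ for $\|z\|$, and put $y=\log(Z/\|z\|)\ge0$. Since $\dot y=\phi-\operatorname{Re}\ps\rho z/\|z\|^2$, on $(-\infty,0]$ we have
\[
\dot\phi\le\ve\phi+C_\ve,\qquad\tfrac12\phi-C_\ve\le\dot y\le2\phi+C_\ve .
\]
Thus $G=\phi-4\ve y$ satisfies $\dot G\le-\ve\phi+C_\ve\le-\ve G+C_\ve$.

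Because $y\ge0$ at all negative times, the lower bound on $\dot y$ forces $\liminf_{s\to-\infty}\phi<\infty$. So $G$ is bounded above along a sequence of times tending to $-\infty$. Gronwall's inequality from these times gives $G\le C_\ve$ on $(-\infty,0]$. Hence $\dot y\le8\ve y+C_\ve$, and $y(-T)\ge e^{-8\ve T}y(0)-C_\ve T$ for $T\ge0$. Returning to $\zeta$,
\begin{equation}\label{holder}
\|\zeta(-T)\|\le e^{C_\ve(1+T)}\|\zeta(0)\|^{\exp(-8\ve T)} .
\end{equation}
By backward uniqueness this also holds when $w(0)=0$.

\emph{Step 4: choice of $\ve$.} Since $\cA$ is bounded, it suffices to prove \eqref{nearstab} for $r\le1$. If $\|w(t)\|\le r$, then $\|\zeta(t+1)\|\le Cr$ by \eqref{nssmooth}. Apply \eqref{holder} between the times $0$ and $t+1$, and use $e^{-x}\ge1-x$. This gives
\[
\|w(0)\|\le r\exp\big(C_t(e^{C/\ve}+\ve\,\ell(r))\big),
\]
with $C_t$ and $C$ independent of $\ve$ and $r$. Now take $\ve=\min\{1,2C/\log\ell(r)\}$.
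\end{proof}

\subsection{The estimators}\label{sec:stat}

We use the minimum distance estimator of \cite{KN}. Let $\varphi_1,\dots,\varphi_n$ be orthonormal in $L^2(\omega)$, let $\Pi_n$ be the associated coefficient map, and put
\[
\hat y=\Big(\frac{|\omega|}N\sum_{i=1}^NY_i\cdot\varphi_j(X_i)\Big)_{j\le n}.
\]
This vector has mean $\Pi_nS_t\theta_0$. Each coordinate has variance at most $|\omega|(U^2+1)/N$, where $U$ bounds $\cA$ in $L^\infty$.

Fix a dense sequence in $\cA$. Let $\hat\theta_N$ be its first element for which $|\hat y-\Pi_nS_t\hat\theta_N|$ is within $N^{-1/2}$ of $\inf_{\theta\in\cA}|\hat y-\Pi_nS_t\theta|$. This choice is measurable. Writing $w(s)=S_s\hat\theta_N-S_s\theta_0$, we have $|\Pi_nw(t)|\le2|\hat y-\Pi_nS_t\theta_0|+N^{-1/2}$. Therefore
\begin{equation}\label{risk}
\sup_{\theta_0\in\cA}\E_{\theta_0}|\Pi_nw(t)|^2\le\frac{8n|\omega|(U^2+1)+2}N .
\end{equation}

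\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Pi_n$ from \eqref{obs}. Then \eqref{risk} gives $\E_{\theta_0}\|w(t)\|^2\le C/N$. To pass from $t$ to $\tau$, use Theorem~\ref{stab} if $\tau<t$, and Proposition~\ref{basic}(i) if $\tau>t$.

For the lower bound, let $\theta\in\cA$ be at distance $r_0>0$ from another point of $\cA$. Since $\cA$ is connected, there is $\vartheta_N\in\cA$ with $\|\theta-\vartheta_N\|=r_0/\sqrt N$. The Kullback-Leibler divergence between the two laws of the data is
\[
\frac N{2|\omega|}\|S_t\theta-S_t\vartheta_N\|_{L^2(\omega)}^2\le\frac{e^{2Lt}r_0^2}{2|\omega|}.
\]
As this is bounded in $N$, Le Cam's two-point method \cite[Theorem~2.2]{Tsy} gives the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{near}]
Let $w$ be any difference of trajectories, and put $r=\max(\|w(t)\|,N^{-1/2})$. Apply \eqref{nearstab} on the time intervals $[0,t]$ and $[t-1,t]$, and use the smoothing estimate $\|\nabla w(t)\|\le C\|w(t-1)\|$. This gives
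\[
\|w(0)\|+\|\nabla w(t)\|\le\Lambda r,\qquad\Lambda=e^{Ch(3+\log N)} .
\]
Let $\varphi_1,\dots,\varphi_n$ be the eigenfunctions of $-\Delta$ (divergence-free ones for \eqref{ns}) with eigenvalue at most $4\Lambda^2$. By Weyl's law, $n\le C\Lambda^d$. We have $\|w(t)\|\le|\Pi_nw(t)|+r/2$, and hence $r\le2|\Pi_nw(t)|+N^{-1/2}$. Now \eqref{risk} gives $\E_{\theta_0}\|\hat\theta_N-\theta_0\|^2\le C\Lambda^{d+2}/N$. This is the claim for $\tau=0$, and the forward Lipschitz estimate extends it to $\tau>0$.
\end{proof}

\section{Background material}\label{sec:back}

\subsection{The global attractors}\label{sec:attr}

For \eqref{rd}, let $F'=f$ and define the energy and its gradient by
\[
E(\theta)=\tfrac12\|\nabla\theta\|^2-\int_\Omega F(\theta),\qquad E'(\theta)=A\theta-f(\theta).
\]

\begin{Prop}\label{basic}
\begin{enumerate}
\item[(i)] $\cA$ is connected, compact in $C(\overline\Omega)$ and bounded in $H^1$. Each of its points lies on a trajectory. Moreover $\|S_t\theta-S_t\vartheta\|\le e^{Lt}\|\theta-\vartheta\|$.
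\item[(ii)] Trajectories belong to $C(\R;D(A))\cap C^1(\R;H^1\cap C(\overline\Omega))$.
\item[(iii)] If $w$ is the difference of two trajectories, or the time derivative of one, then $\|w(s)\|_\infty+\|w(s)\|_{H^1}\le C\|w(s-r)\|$ for $1\le r\le2$.
\item[(iv)] Along trajectories, $\frac d{ds}E(u)=-\|\dot u\|^2$ and $\sup_\R\|\dot u\|_\infty+\int_\R\|\dot u\|_\infty^2\,ds\le C$.
\item[(v)] $\cE$ is compact, and $\|E'\|$ is bounded away from zero on $\cA\setminus O$ for each neighbourhood $O$ of $\cE$.
\end{enumerate}
\end{Prop}

\begin{proof}
These facts are standard. For the existence, connectedness and $H^1$ bound of $\cA$, the trajectories, and the Lipschitz estimate, see \cite{Mar} and \cite[Chapters~8, 10, 11]{Rob}. Comparison with $\pm C(1+s^{-1/(p-2)})$ bounds $\cA=S_1\cA$ in $L^\infty$. We may therefore cut off $f$ and apply \cite[Theorem~3.5.2]{Hen} in $L^m$ with $m>\max(d,2)$, which gives (ii).

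A solution of \eqref{diff} satisfies $|w(s)|\le e^{Kr}e^{-rA}|w(s-r)|$. The $L^2$--$L^\infty$ bound for the heat semigroup and Duhamel's formula give (iii) for differences. Difference quotients then give it for $\dot u$. Compactness in $C(\overline\Omega)$ follows from (iii) and $\cA=S_1\cA$.

The energy identity follows from (ii). Since $E$ is bounded on $\cA$, we get $\int_\R\|\dot u\|^2\le C$. By (iii), $\|\dot u(s)\|_\infty^2\le C\int_{s-2}^{s-1}\|\dot u\|^2$, and (iv) follows. Finally, if $\theta_j\to\theta$ in $\cA$ and $E'(\theta_j)\to0$, then $\theta\in\cE$ because $A$ is closed. This proves (v).
\end{proof}

The attractor of \eqref{ns} is bounded in $H^2$ and consists of trajectories \cite[Chapter~12]{Rob}, and backward uniqueness holds \cite{BT}. By the equation, $\dot u$ is bounded in $L^2$. For a difference $w$ of trajectories, the usual energy estimates read $\frac d{ds}\|w\|^2+\nu\|\nabla w\|^2\le C\|w\|^2$ and $\frac d{ds}\|\nabla w\|^2\le C\|\nabla w\|^2$. They give
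\begin{equation}\label{nssmooth}
\|w(s+t)\|\le e^{Ct}\|w(s)\|\quad(t\ge0),\qquad\|\nabla w(s+1)\|\le C\|w(s)\| .
\end{equation}

\subsection{The length of trajectories}

The analytic case of the next proposition is Simon's argument \cite{Sim}, in the uniform form familiar from finite dimensions \cite{Kur}. We give the proof, which also covers the smooth case.

\begin{Prop}\label{length}
If $f$ is analytic, then $\int_\R\|\dot u\|_\infty\,ds$ is bounded uniformly over all trajectories of \eqref{rd}. If $f\in C^\infty$, the same holds for $\int_\R\|\dot u\|^\varrho_\infty\,ds$, for each $\varrho\in(1,2]$.
\end{Prop}

\begin{proof}
By Proposition~\ref{basic}(iii), we may replace $\|\dot u\|_\infty$ by $\|\dot u\|=\|E'(u)\|$.

\emph{Reduction to finite dimensions.} Take $\lambda\ge L+1$ above the first eigenvalue of $A$. Let $P$ be the spectral projection of $A$ onto $[0,\lambda]$, and let $n$ be its rank. Then
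\begin{equation}\label{coercive}
A+\lambda P-f'(v)\ge1\qquad\text{for every bounded }v .
\end{equation}
Let $X\subset C(\overline\Omega)$ be the domain of $A$ in $L^m$, where $m>\max(d,2)$. The map $\mathcal N(v)=E'(v)+\lambda Pv$ from $X$ to $L^m$ is analytic, respectively smooth. Its derivative is Fredholm of index zero and is injective by \eqref{coercive}, so it is invertible.

Fix $\psi\in\cE$. By the inverse function theorem, $\mathcal N(v_\xi)=\lambda\xi$ has an analytic, respectively smooth, solution $v_\xi$ for $\xi$ in a closed ball $\mathcal B\subset PL^2$ around $P\psi$, with $v_{P\psi}=\psi$. Put
\[
J_\xi(v)=E(v)+\tfrac\lambda2\|Pv-\xi\|^2,\qquad\Phi(\xi)=J_\xi(v_\xi).
\]
The functional $J_\xi$ is convex by \eqref{coercive}, and its gradient is $\mathcal N-\lambda\xi$. Hence $\nabla\Phi(\xi)=\lambda(\xi-Pv_\xi)$ and $\Phi(P\psi)=E(\psi)$.

Let $\theta\in\cA$ with $\xi=P\theta\in\mathcal B$. Then $\mathcal N(\theta)-\mathcal N(v_\xi)=E'(\theta)$, so \eqref{coercive} gives $\|\theta-v_\xi\|\le\|E'(\theta)\|$. By convexity, $0\le J_\xi(\theta)-J_\xi(v_\xi)\le\ps{E'(\theta)}{\theta-v_\xi}$. Therefore
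\begin{equation}\label{red}
|\nabla\Phi(P\theta)|\le\lambda\|E'(\theta)\|,\qquad|E(\theta)-\Phi(P\theta)|\le\|E'(\theta)\|^2 .
\end{equation}

\emph{Analytic $f$.} \L ojasiewicz's inequality states that $|\Phi(\xi)-\Phi(P\psi)|^\gamma\le C|\nabla\Phi(\xi)|$ near $P\psi$, for some $\gamma\in[1/2,1)$. Since $E'$ is bounded on $\cA$, \eqref{red} gives $|E(\theta)-E(\psi)|^\gamma\le C\|E'(\theta)\|$ for $\theta\in\cA$ near $\psi$. By Proposition~\ref{basic}(v), there are then a finite set $Z\subset\R$ and $\gamma<1$ such that $\dist(E(\theta),Z)^\gamma\le C\|E'(\theta)\|$ on all of $\cA$. Changing variables to the monotone quantity $e=E(u(s))$, we get
\[
\int_\R\|\dot u\|\,ds=\int_{\{\dot u\ne0\}}\frac{-\frac d{ds}E(u)}{\|E'(u)\|}\,ds\le C\int_{\inf_\cA E}^{\sup_\cA E}\dist(e,Z)^{-\gamma}\,de<\infty .
\]

\emph{Smooth $f$.} We use Yomdin's quantitative Sard theorem \cite{Yom}: if $\Phi$ is $C^k$ on a closed ball in $\R^n$, $k\ge2$, and $0<\delta\le1$, then $\Phi(\{|\nabla\Phi|\le\delta\})$ can be covered by $C\delta^{-n/k}$ intervals of length $\delta$. By \eqref{red} and Proposition~\ref{basic}(v), the set $\{E(\theta):\theta\in\cA,\ \|E'(\theta)\|\le\delta\}$ therefore has measure at most $C_k\delta^{1-n/k}$. The same change of variables gives
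\[
\int_{\{\|\dot u\|\le\delta\}}\|\dot u\|^2\,ds\le C_k\delta^{1-n/k}.
\]
Summing over dyadic values of $\delta$, we obtain $\int_\R\|\dot u\|^\varrho\le C+C_k\sum_{j\ge0}2^{-j(\varrho-1-n/k)}$. This is finite once $k>n/(\varrho-1)$.
\end{proof}

\subsection{Spatial averaging}

\begin{Lem}\label{avg}
Let $d\le3$, and let $\mathcal V$ be a compact set of real mean-zero functions in $C(\T^d)$. Then there are arbitrarily large $\lambda$ such that $\dist(\lambda,\sigma(-\Delta+V))\ge1$ for all $V\in\mathcal V$.
\end{Lem}

\begin{proof}
For positive integers $n,R$, let $I$ be the projection onto the Fourier modes with $||k|^2-n|\le R$. The principle of spatial averaging (\cite{MS}; see also \cite[Section~2]{Kos}) states the following. Given $\ve>0$, $R$, and a bounded set of mean-zero functions in $C^1(\T^3)$, there are infinitely many $n$ such that $\|IVI\|\le\ve$ for all $V$ in that set. By uniform approximation this extends to $\mathcal V$. It extends to $d\le2$ by considering functions of fewer variables.

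Take such an $n$, with $\ve=1/2$. Put $\lambda=4\pi^2(n+\frac12)$ and $K_0=\sup_{\mathcal V}\|V\|_\infty$. Suppose $(-\Delta+V)x=\lambda'x$ with $\|x\|=1$ and $|\lambda'-\lambda|\le1$. The quantity $|4\pi^2|k|^2-\lambda'|$ is at least $1$ for all $k$, and at least $R$ when $||k|^2-n|>R$. Hence
\[
\|x-Ix\|\le K_0/R,\qquad\|Ix\|\le\|IVx\|\le\tfrac12+K_0^2/R .
\]
This contradicts $\|x\|=1$ if $R$ was chosen large enough.
\end{proof}

\end{document}
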